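# Cosmic neutrinos at an ideal telescope: exact limits on $\theta_{13}$, $\delta$ and initial flavor composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly what the flavor ratios of cosmic neutrinos can reveal under three-flavor mixing. We characterize all possible averaged oscillation matrices and give, for each, the sharp ranges of $\theta_{13}$ and of the Jarlskog invariant. One inequality decides whether the data admit a CP-conserving explanation. For the measured mixing they always do, whatever the sources and the detector. We then obtain in closed form the flavor ratios accessible at Earth from any initial composition, for which only convex outer bounds were known. The accessible region is convex if and only if two initial fractions are equal. In particular, contrary to earlier numerical indications, it is not convex for $w_e:w_\mu:w_\tau=1:2:0$.

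&nbsp;

Neutrinos that leave a cosmic source with flavor fractions $w=(w_e,w_\mu,w_\tau)$ lose their oscillation phases on the way and reach the Earth with fractions

$$
f=Pw,\qquad P=QQ^T,\qquad Q_{\alpha k}=|U_{\alpha k}|^2 . \tag{1}
$$

We assume throughout three stable neutrinos and a single, energy-independent, unitary mixing matrix $U$. Every event rate is then linear in $P$, whatever the spectrum, the antineutrino content and the detector response. Two mixing matrices with the same $P$ cannot be told apart by any telescope.

Refs. [1,2] studied the ratio $R$ of $\mu$-track to shower-like events numerically. They found that the spectral uncertainty can hide the effect of $\theta_{13}$, and that different initial compositions can give the same $R$. At the benchmark of [1], $\delta=\pi/2$ could not be separated from $\delta=0$ even with $R$ known to 1%. Precise terrestrial values of the angles improve the prospects for $\delta$ [3], and recent forecasts rely on such input [4]. For unknown mixing, linear bounds on $f$ were derived in [5], developed into a convex bound for any source in [6], and extended to a sterile state in [7]. Ref. [6] left open which points inside its bound are attained. Its random samples suggested a convex region for $1:2:0$ and $0:1:0$, and a non-convex one for $1:4:0$.

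Here we replace these scans and outer bounds by necessary and sufficient conditions. We first find all $U$ that belong to a given $P$, and then treat $\theta_{13}$, $\delta$ and the initial composition in turn. All numbers quoted for our results are evaluations of closed formulas.

Call $P$ *admissible* if it is symmetric and positive semidefinite, with non-negative entries and unit row sums. Every matrix of the form (1) is admissible. Write $x=P_{\mu\tau}$, $y=P_{e\tau}$, $z=P_{e\mu}$ and define

$$
\sigma_1=x+y+z,\qquad \sigma_2=xy+yz+zx,\qquad \sigma_3=xyz,
$$

$$
K=12\sigma_1-9\sigma_2-8,\qquad L=\Big[8\prod_\alpha(3P_{\alpha\alpha}-1)\Big]^{1/2}. \tag{2}
$$

With $s=2-3\sigma_1$ one has $K=-4s-9\sigma_2$ and $L^2=8(s+3x)(s+3y)(s+3z)=16s^2+72s\sigma_2+216\sigma_3$. This and a direct expansion of the determinant give

$$
K^2-L^2=27\,(3\sigma_2^2-8\sigma_3),\qquad \det P=1-2\sigma_1+3\sigma_2 . \tag{3}
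$$

Let $J\propto\sin\delta$ be the Jarlskog invariant. Our first result is the following.

*An admissible $P$ comes from a unitary matrix if and only if $K+L\ge0$. The values of $J$ compatible with it are exactly those with*

$$
\max(0,K-L)\le 108J^2\le K+L . \tag{4}
$$

*An admissible $P$ comes from a real (CP-conserving) mixing matrix if and only if*

$$
3\,(P_{e\mu}P_{e\tau}+P_{e\mu}P_{\mu\tau}+P_{e\tau}P_{\mu\tau})^2\le 8\,P_{e\mu}P_{e\tau}P_{\mu\tau}. \tag{5}
$$

To prove this, let $\omega=e^{2\pi i/3}$. Any real matrix with unit row and column sums can be written uniquely as

$$
Q_{\alpha k}=\tfrac13\big[1+2\,\mathrm{Re}(u_\alpha\omega^k)\big],\qquad u_e+u_\mu+u_\tau=0, \tag{6}
$$

with complex $u_\alpha$. The equation $QQ^T=P$ becomes

$$
2\,\mathrm{Re}(u_\alpha\bar u_\beta)=3P_{\alpha\beta}-1 . \tag{7}
$$

For admissible $P$, the matrix on the right is positive semidefinite and annihilates $(1,1,1)$. It is therefore the Gram matrix of three vectors in a plane with zero sum. Thus (7) has a solution, unique up to a common phase rotation and complex conjugation.

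It remains to decide which solutions come from a unitary matrix. Put

$$
h_k=Q_{ek}Q_{\mu k},\qquad T=\Big(\sum_k h_k\Big)^2-2\sum_k h_k^2 .
$$

For unitary $U$, the $\sqrt{h_k}$ are the sides of a unitarity triangle of area $|J|/2$, so Heron's formula gives $T=4J^2$. From (6) and (7),

$$
9h_k=3z+2\,\mathrm{Re}(H\omega^k),\qquad H=\bar u_e\bar u_\mu-u_\tau . \tag{8}
$$

Hence $\sum h_k=z$ and $\sum h_k^2=(9z^2+2|H|^2)/27$. Eq. (7) also gives

$$
4|H|^2=(2-3y-3z)(2-3x-3z)+2(2-3x-3y)-8\,\mathrm{Re}(u_eu_\mu u_\tau).
$$

Combining these,

$$
27\,T=9z^2-4|H|^2=K+8\,\mathrm{Re}(u_eu_\mu u_\tau). \tag{9}
$$

Clearly $T\ge0$ is necessary. Conversely, suppose $T\ge0$. Then $3z\ge2|H|$, so all $h_k\ge0$ by (8). The last expression in (9) is symmetric in the flavors, so the same holds for the other two pairs of rows. No column of $Q$ can then contain entries of opposite sign. As the columns sum to one, all entries are non-negative.

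Now $T\ge0$ says that the $\sqrt{h_k}$ form a triangle. We can therefore attach phases to $\sqrt{Q_{ek}}$ and $\sqrt{Q_{\mu k}}$ that make these two rows orthonormal. Completing them to a unitary matrix gives the correct third row of moduli, by normalization of the columns. If $T=0$ the triangle is flat and the matrix can be taken real.

Finally, $8|u_eu_\mu u_\tau|=L$, so the common rotation sweeps (9) over $[K-L,K+L]$. This proves the existence criterion and (4). The value zero occurs exactly when $|K|\le L$, which by (3) is (5). ∎

The triangle criterion used here is classical [8], and (9) is a form of the flavor-symmetric expression for $J^2$ in [9]. The new step is to solve them at fixed $P$. The closest precedent we know for (5) concerns the single point $P_{\alpha\beta}=1/3$. In the theory of quantum walks, this point is known to be unreachable on ordinary graphs and reachable with complex couplings [10].

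We now turn to $\theta_{13}$. Since $P$ does not depend on how the mass states are labeled, we take $\nu_3$ to be the state with the least $\nu_e$ content. Let

$$
r=|u_e|=\sqrt{(3P_{ee}-1)/2},\qquad \varphi=\arg u_e^3\in[-\pi,\pi].
$$

The smallest entry in the $e$ row of (6) is $\sin^2\theta_{13}=S(|\varphi|)$, where

$$
S(\psi)=\frac13\Big[1+2r\cos\frac{2\pi+\psi}{3}\Big]
$$

decreases on $[0,\pi]$. If $L=0$, every $\varphi$ is allowed. Otherwise (9) reads $108J^2=K+L\cos(\varphi+\chi)$ with $\chi=\arg(u_\mu u_\tau\bar u_e^2)$. Conjugation only exchanges two columns of $Q$, so we may take $\chi\in[0,\pi]$.

By (7), $u_\mu\bar u_e$ and $u_\tau\bar u_e$ have real parts $(3z-1)/2$ and $(3y-1)/2$. Their imaginary parts are opposite, with square $\frac34\det P$. This fixes $\chi$, and we also define $\gamma\in[0,\pi]$:

$$
\cos\chi=\frac{2\,[(3y-1)(3z-1)+3\det P]}{rL},\qquad \cos\gamma=\max(-1,-K/L).
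$$

The condition $T\ge0$ confines $\varphi$ to the arc of half-width $\gamma$ about $-\chi$. Hence *the values of $\theta_{13}$ compatible with $P$ are exactly*

$$
S\big(\min(\pi,\chi+\gamma)\big)\le\sin^2\theta_{13}\le S\big(\max(0,\chi-\gamma)\big). \tag{10}
$$

For illustration take $\sin^2\theta_{12}=0.307$ and $\sin^2\theta_{13}=0.022$, close to the global fit [11]. Then $P_{ee}\simeq0.550$ and $r\simeq0.570$. For $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$ one finds $K=1-3r^2$, $L=2r^3$ and $\chi=0$, and (10) becomes

$$
0\le\sin^2\theta_{13}\le(1-r)/3\simeq0.143 .
$$

For $\theta_{23}=\pi/4$ and $\delta=0$ the interval is about $[0.0015,\,0.143]$. Only outside information on the mixing can shorten these intervals.

For $\delta$ we distinguish three situations.

i) *With cosmic data alone, CP violation cannot be established if some $P_{\alpha\alpha}\ge1/2$, even when all of $P$ is known exactly.* By (4), establishing it requires $K>L$. In that case $T>0$ for every rotation, so by (8) and the argument after (9) every $Q_{\alpha k}$ is strictly positive. But $P_{\alpha\alpha}\ge1/2$ means $|u_\alpha|\ge1/2$, and rotating $u_\alpha$ onto the negative real axis gives $Q_{\alpha3}\le0$, a contradiction.

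Since $P_{ee}\simeq0.55$ whatever $\theta_{23}$ and $\delta$ are, this covers the measured mixing. The conclusion does not follow from parameter counting, and the threshold $1/2$ is sharp. Indeed, for $u_\mu=u_\tau=-u_e/2$ one has $K-L=(1-2r)(1+r)^2$, which is positive whenever $P_{ee}<1/2$.

ii) *With a single initial composition and no outside information, CP violation cannot be established for any true $U$. That is, every $f=Pw$ is reproduced by a real mixing matrix.* Only the case $K>L$ needs proof. Choose $n\neq0$ orthogonal to $(1,1,1)$ and to $w$, and consider $P+t\,nn^T$ for $t\ge0$. This leaves $f$ unchanged. Some $n_\alpha n_\beta$ is negative, so an off-diagonal entry eventually vanishes, and until then the matrix is admissible. At that point, say $z=0$, Eq. (9) gives $T\le0$ for every rotation, so $K+L\le0$. By continuity $K=L$ somewhere on the way, and there (5) holds.

iii) *If $\theta_{12}$ and $\theta_{13}$ are known, $P$ determines $(\theta_{23},\cos\delta)$ up to one reflection.* Let $v_k=Q_{ek}-1/3$ and $d_k=Q_{\mu k}-Q_{\tau k}$. In the standard parametrization,

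$$
d=XA+YB,\qquad X=\cos2\theta_{23},\qquad Y=\sin2\theta_{23}\cos\delta,
$$

$$
A=(s_{12}^2-c_{12}^2s_{13}^2,\ c_{12}^2-s_{12}^2s_{13}^2,\ -c_{13}^2),\qquad B=s_{13}\sin2\theta_{12}\,(1,-1,0).
$$

For the measured angles, $v\ne0$ and the vectors $A,B$ span the plane orthogonal to $(1,1,1)$. The physical region is $X^2+Y^2\le1$, and CP is conserved exactly on its boundary. From (1),

$$
y+z=1-P_{ee},\qquad z-y=d\cdot v,\qquad 4x=1+P_{ee}-|d|^2 . \tag{11}
$$

The quantities $d\cdot v$ and $|d|^2$ are exact counterparts of the first- and second-order expansion parameters of [12]. By (11), the only other vector with the same $P$ is

$$
d'=2\,\frac{d\cdot v}{|v|^2}\,v-d . \tag{12}
$$

It is a second solution whenever it lies in the physical region. The two merge when $\det P=0$, the locus studied in [13].

With the angles above, (12) maps $A$ to $0.123A+6.49B$. It therefore sends $(X,Y)\simeq(-0.154,0)$ to the boundary point $(-0.019,-1.00)$. Thus the two parameter sets

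$$
(\sin^2\theta_{23},\delta)\simeq(0.577,\ \pm\pi/2)\qquad\text{and}\qquad(0.510,\ \pi)
$$

have the same $\theta_{12}$, the same $\theta_{13}$ and the same $P$. The degeneracy is exact, and only the quoted values are rounded. Both values of $\theta_{23}$ lie in the $3\sigma$ range of [11]. Ref. [1] found maximal CP violation and CP conservation to agree in $R$ within errors, for one source. At this pair of points they agree in every flavor observable, for every source.

We finally ask which initial compositions are compatible with a given $f$ when nothing is assumed about $U$. From now on the digits $1,2,3$ label the flavors, ordered so that $w_1\ge w_2\ge w_3$. Define

$$
a=w_1-w_2,\qquad b=w_2-w_3,\qquad c=a+b,
$$

$$
\xi=w_1-f_1,\qquad \eta=f_3-w_3,\qquad D=f_2-w_2=\xi-\eta .
$$

Then $f=Pw$ reads

$$
\xi=aP_{12}+cP_{13},\qquad \eta=bP_{23}+cP_{13}. \tag{13}
$$

If $c=0$ then $f=w$, so we take $c>0$. It is enough to describe the half $D\ge0$. By the symmetry $1\leftrightarrow3$ of (13), the other half follows on exchanging $a\leftrightarrow b$ and replacing $(\eta,D)$ by $(\xi,-D)$.

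*A composition with $D\ge0$ can be reached from $w$ if and only if $0\le\eta\le c/2$ and $D\le D_{\max}(\eta)$. For $a,b>0$,*

$$
D_{\max}=
\begin{cases}
\frac1{12}\Big[3a-4b+\sqrt{(3a+4b)^2-24c\eta}\,\Big], & 0\le\eta\le\eta_{\rm I},\\[6pt]
D_*(\lambda)\quad\text{where }\eta=\eta_*(\lambda),\ \ \lambda_{\rm II}\le\lambda\le\lambda_{\rm I}, & \eta_{\rm I}\le\eta\le\eta_{\rm II},\\[6pt]
\max\big\{0,\ (3\eta-2b)(c-2\eta)/a\big\}, & \eta_{\rm II}\le\eta\le c/2 .
\end{cases} \tag{14}
$$

*Here*

$$
\eta_*(\lambda)=\frac{8(b+\lambda)^2(a-2\lambda)}{3bc},\qquad D_*(\lambda)=\frac{8\lambda^2(2\lambda+b-a)}{3ab}, \tag{15}
$$

$$
\lambda_{\rm I}=\frac{a-b+\sqrt{a^2+b^2}}4,\qquad \lambda_{\rm II}=\max\Big\{0,\ \frac{a-2b+\sqrt{b^2+c^2}}4\Big\},
$$

*and $\eta_{\rm I,II}=\eta_*(\lambda_{\rm I,II})$. For $b=0$ the middle line is absent and $\eta_{\rm I}=\eta_{\rm II}=a/3$. For $a=0$, $D_{\max}=0$.*

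The proof has four steps.

1) We first treat the edges. An off-diagonal entry of an admissible matrix is at most $1/2$, because, for example, $2P_{12}\le P_{11}+P_{22}\le2-2P_{12}$. Two-flavor mixing attains every value in $[0,1/2]$ with the other two entries zero. On $\eta=0$, Eq. (13) therefore gives exactly $0\le D\le a/2$.

On $D=0$ we have $aP_{12}=bP_{23}$. If $ab=0$, then $\eta=cP_{13}$. Otherwise take $n=(b,-c,a)$, which is orthogonal to $(1,1,1)$ and $w$. Adding $P_{12}\,nn^T/(bc)$ to $P$ sets $P_{12}=P_{23}=0$ while preserving admissibility and $f$, so again $\eta=cP_{13}$. In both cases the range is exactly $0\le\eta\le c/2$.

If $a=0$, Eq. (13) forbids $D>0$. From here on we may assume $a,D,\eta>0$.

2) We next reduce to equality in (5). If the off-diagonal entries of $P$ are positive, then

$$
P_{\alpha\beta}=\kappa\,p_\alpha p_\beta\quad(\alpha\ne\beta), \tag{16}
$$

where $\kappa=\sigma_2^2/\sigma_3$ and $p$ is the probability vector with $p_1=P_{12}P_{13}/\sigma_2$ and cyclically. Condition (5) becomes $\kappa\le8/3$.

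At $\kappa=8/3$, any probability vector gives diagonal entries $1-\frac83p_\alpha(1-p_\alpha)\ge\frac13$. The two eigenvalues of $P$ in the plane orthogonal to $(1,1,1)$ then have a non-negative sum. So $P$ is admissible exactly when its determinant is non-negative, which by (3) means

$$
\det P=\tfrac13(4p_1-1)(4p_2-1)(4p_3-1)\ge0 . \tag{17}
$$

Suppose $f$ is accessible. By ii) we may choose $P$ satisfying (5). Since $D,\eta>0$, both $P_{12}$ and at least one other off-diagonal entry are positive. Hence $\sigma_2>0$, and (5) gives $\sigma_3>0$. So (16) applies with $\kappa\le8/3$. With $\lambda=ap_1-bp_3$, Eq. (13) becomes

$$
\xi=\kappa p_1(a-\lambda),\qquad D=\kappa p_2\lambda,\qquad \eta=\kappa p_3(b+\lambda), \tag{18}
$$

which forces $0<\lambda<a$.

At fixed $f$, every $\lambda\in(0,a)$ defines through (18) and (16) a symmetric matrix with unit row sums that maps $w$ to $f$. (The relation $\lambda=ap_1-bp_3$ follows from $\xi=D+\eta$.) For this matrix,

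$$
\kappa=\frac{\xi}{a-\lambda}+\frac D\lambda+\frac\eta{b+\lambda},\qquad
P_{23}=\frac{\eta D\,(a-\lambda)}{abD+\lambda(a\xi+b\eta)} . \tag{19}
$$

The difference of two such matrices annihilates $(1,1,1)$ and $w$, so it is a multiple of $nn^T$. Since $P_{23}$ decreases with $\lambda$ and $n_2n_3<0$, raising $\lambda$ adds a positive multiple and preserves admissibility.

As $\kappa\to\infty$ for $\lambda\to a$, we can raise $\lambda$ to the last value at which $\kappa=8/3$. There $\partial\kappa/\partial\lambda\ge0$, that is,

$$
\frac{p_1}{a-\lambda}\ge\frac{p_2}\lambda+\frac{p_3}{b+\lambda}. \tag{20}
$$

Multiply this by $p_1(a-\lambda)=p_2\lambda+p_3(b+\lambda)$. The Cauchy–Schwarz inequality gives $p_1^2\ge(p_2+p_3)^2$. Thus $p_2+p_3\le1/2$, strictly if $b>0$, and (17) then requires

$$
p_2\le\tfrac14,\qquad p_3\le\tfrac14 . \tag{21}
$$

Conversely, (21) with $\kappa=8/3$ gives an admissible matrix satisfying (5). So $f$ is accessible exactly when it has the form (18) with $\kappa=8/3$, subject to (20) and (21).

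3) Now fix $\eta$, set $\kappa=8/3$, and let $D$ vary with $\lambda$:

$$
p_3=\frac{3\eta}{8(b+\lambda)},\qquad p_2=\frac{a-\lambda-cp_3}{a},\qquad D=\tfrac83\lambda p_2 . \tag{22}
$$

Here $p_2$ is concave in $\lambda$, so the conditions $\lambda>0$ and $p_2>0$ define an interval $I_\eta$. If it is empty, no $D>0$ is accessible. Otherwise $D$ is strictly log-concave on $I_\eta$ and vanishes at both ends. It therefore has a single stationary point $\lambda_F$, which is a maximum.

At fixed $\lambda$ and $\eta$, the function $\kappa$ in (19) increases with $D$. Hence (20) is equivalent to $dD/d\lambda\le0$, that is, to $\lambda\ge\lambda_F$. On this part of $I_\eta$, the quantities $D$, $p_2=3D/(8\lambda)$ and $p_3$ all decrease, and $D$ tends to zero. The accessible values thus fill an interval $0<D\le D_{\max}$. Its end is attained at the first $\lambda\ge\lambda_F$ in $I_\eta$ that satisfies (21), if there is one.

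4) It remains to locate this point. For $b>0$, the equation $dD/d\lambda=0$ gives

$$
p_3=\frac{(b+\lambda)(a-2\lambda)}{bc},\qquad p_2=\frac{\lambda(2\lambda+b-a)}{ab}, \tag{23}
$$

and hence $\eta=\eta_*(\lambda)$, $D=D_*(\lambda)$. Positivity restricts the stationary point to $\max\{0,(a-b)/2\}<\lambda<a/2$. On this range the derivatives of $p_2$, $p_3$ and $\eta_*$ have the signs of

$$
4\lambda+b-a>0,\qquad a-2b-4\lambda<0,\qquad a-b-3\lambda<0 .
$$

So as $\eta$ grows through the values with non-empty $I_\eta$, $\lambda_F$ falls from $a/2$. At $\lambda_F$, $p_2$ falls from $1/2$ to $0$ and $p_3$ rises from $0$. By (23), $p_2$ passes $1/4$ at $\lambda_{\rm I}$. If $b<3a$, then $p_3$ passes $1/4$ at $\lambda_{\rm II}$, and $\lambda_{\rm II}<\lambda_{\rm I}$ because $p_2+p_3<1/2$. If $b\ge3a$, then $p_3$ stays below $1/4$ and $\lambda_{\rm II}=0$. There are three cases.

- For $\eta<\eta_{\rm I}$, only $p_2$ violates (21) at $\lambda_F$, so the end point has $p_2=1/4$. Eq. (22) gives $c\eta=(a-2D)(2b+3D)$. As $p_2$ is decreasing there, $D$ is the larger root. This is the first line of (14).
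- For $\eta_{\rm I}\le\eta<\eta_{\rm II}$, the point $\lambda_F$ itself satisfies (21). This is the second line.
- For $\eta\ge\eta_{\rm II}$ and $b<3a$, the end point has $p_3=1/4$. Then $\lambda=\frac32\eta-b$ and $p_2=3(c-2\eta)/(4a)$, which is positive exactly for $\eta<c/2$. This is the third line. For $b\ge3a$, $I_\eta$ is empty once $\eta\ge\eta_{\rm II}=8ab/(3c)$. In that case $\eta_{\rm II}\le c/2$, and the third line vanishes because $3\eta\le2b$ for $\eta\le c/2$.

For $b=0$, Eq. (22) gives $\lambda_F=a/2$, where $p_3=3\eta/(4a)$ and $p_2=\frac12-p_3$. The first case then applies for $\eta<a/3$ and the third for $\eta\ge a/3$. ∎

This settles the convexity question of [6]: *the accessible region is convex if and only if at least two initial fractions are equal.* If $a,b>0$, the middle arc of (14) has positive length and slope

$$
\frac{dD_{\max}}{d\eta}=-\frac{c\lambda}{a(b+\lambda)} .
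$$

The slope increases strictly with $\eta$, so the interior of every chord of this arc is inaccessible. If $b=0$, the whole region lies in $D\ge0$. Then $D_{\max}$ consists of two concave pieces that meet with common slope $-1$, so the region is convex. The case $a=0$ follows by symmetry. The parabolas in the first and third lines of (14) also underlie the convex bound of [6], whereas no convex bound can reproduce the middle arc.

The stopped-muon and neutron sources therefore give convex regions, and the pion source $1:2:0$ does not. One of its two inward-curving arcs is

$$
f_e=\frac13+\frac{16}{9}t^3,\qquad f_\tau=\frac49(1+t)^2(1-2t),\qquad \frac{\sqrt5-1}{4}\le t\le\frac{\sqrt2}{4}.
$$

This arc departs from its chord by only about $3\times10^{-4}$ in $f_e$. That is too small to appear in a scatter plot or to matter experimentally.

The gain is larger for partially damped muons. For $w=(0.1,0.9,0)$, two-flavor mixing reaches both $(0.05,0.9,0.05)$ and $(0.1,0.45,0.45)$. Any convex bound must therefore admit the intermediate point $f=(0.08,0.63,0.29)$. Eq. (14), applied to the half $D\le0$, instead requires $f_e\ge0.1$ whenever $f_\mu\le0.66$.

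Because $R$ is a ratio of linear functions of $f$, its range depends only on the convex hull. Using the full strength of (14) thus requires a telescope that separates $\nu_e$ from $\nu_\tau$ showers. Given such a measurement, (14) is the strongest test of an initial composition that three-flavor unitarity allows: every $w$ that fails it is excluded, and every $w$ that passes it reproduces $f$ with a CP-conserving mixing matrix.

**References**

[1] A. Esmaili, *Cosmic neutrinos at IceCube: $\theta_{13}$, $\delta$ and initial flavor composition*, arXiv:0910.3651.

[2] A. Esmaili and Y. Farzan, Nucl. Phys. B **821** (2009) 197, arXiv:0905.0259.

[3] K. Blum, Y. Nir and E. Waxman, arXiv:0706.2070.

[4] M. Bustamante, Q. Liu and G. Barenboim, arXiv:2602.14308.

[5] X.-J. Xu, H.-J. He and W. Rodejohann, JCAP **12** (2014) 039, arXiv:1407.3736.

[6] M. Ahlers, M. Bustamante and S. Mu, Phys. Rev. D **98** (2018) 123023, arXiv:1810.00893.

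[7] M. Ahlers, M. Bustamante and N. G. N. Willesen, JCAP **07** (2021) 029, arXiv:2009.01253.

[8] C. Jarlskog and R. Stora, Phys. Lett. B **208** (1988) 268; I. Bengtsson, Å. Ericsson, M. Kuś, W. Tadej and K. Życzkowski, Commun. Math. Phys. **259** (2005) 307.

[9] P. F. Harrison, D. R. J. Roythorne and W. G. Scott, arXiv:0709.1439, Eq. (22).

[10] C. Godsil, arXiv:1103.2578; L. Levine, J. J. Mesapam, B. Mustico, C. Tamon, G. Tucker and H. Zhan, arXiv:2605.04414.

[11] I. Esteban et al., JHEP **12** (2024) 216, arXiv:2410.05380.

[12] S. Pakvasa, W. Rodejohann and T. J. Weiler, JHEP **02** (2008) 005, arXiv:0711.4517; S. Choubey, V. Niro and W. Rodejohann, Phys. Rev. D **77** (2008) 113006, arXiv:0803.0423.

[13] Z.-Q. Chen, Z.-z. Xing and Y.-L. Zhou, arXiv:2609.35132.
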